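\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On the distance problem of Erd\H{o}s and Pach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane such that no circle centered
at a point of $P$ passes through three points of $P$. Erd\H{o}s and Pach
asked whether $P$ determines at least $(1+c)n/2$ distinct distances for
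an absolute constant $c>0$. We prove that it does for large $n$, unless
$P$ consists of most of the vertices of a regular polygon. This follows
from a stability theorem of optimal order. If no point of $P$ is
equidistant from more than $m$ others, and the lists of distances at two
points of $P$ differ on average in $k$ entries, then adding and deleting
$O_m(k)$ points turns $P$ into an orbit of a finite group of isometries.
\end{abstract}

\tableofcontents

\section{Introduction}

Erd\H{o}s and Pach considered sets of $n$ points in the plane in which no
point is equidistant from three others. Each point of such a set has at
least $(n-1)/2$ distinct distances to the rest. They asked whether the
whole set must determine at least $(1+c)n/2$ distinct distances, for some
constant $c>0$ and all large $n$. The question appears
in~\cite{Erdos1997} and is Problem~655 in Bloom's collection~\cite{Bloom}.
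The collection records Hunter's observation that the regular $n$-gon is a
counterexample to the literal statement, and suggests that a general
position hypothesis was intended. The problem is therefore to prove the
bound in general position or, more strongly, to find all the exceptions.

Several related counting bounds have been studied. For convex $n$-gons,
Altman~\cite{Altman} proved the sharp lower bound $\lfloor n/2\rfloor$.
For sets with no three collinear points, Szemer\'edi obtained $(n-1)/3$
(see~\cite{Erdos1975}). \'Agoston and Bhowmick~\cite{AB} raised this to
$\lfloor n/3\rfloor+1$, and they report a further substantial
improvement. These results use hypotheses that the sets of Erd\H{o}s and
Pach need not satisfy, and the general bound of Guth and Katz~\cite{GK}
has order $n/\log n$. The closest earlier result is due to Pham and
Shen~\cite{PS}, who proved that a large set in which no point is
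equidistant from \emph{two} others determines at least $(1+c)n$ distances.

In this paper, we use the method of Pham and Shen to solve the problem of
Erd\H{o}s and Pach. No general position hypothesis is needed, and the only
exceptions are subsets of regular polygons.

We first fix notation. Let $P\subset\R^2$ be a nonempty set of $n$ points,
and let $D(P)$ be the number of its distinct positive distances. For
$p\in P$ and $t>0$, put
\[
 \mu_p(t)=|\{x\in P:|p-x|=t\}|.
\]
We say that $P$ has \emph{multiplicity at most $m$} if $\mu_p(t)\le m$
for all such $p$ and $t$. The lists of distances at different points are
compared by
\[
 d_P(p,q)=\frac12\sum_{t>0}|\mu_p(t)-\mu_q(t)|
         =\sum_{t>0}\bigl(\mu_p(t)-\mu_q(t)\bigr)_+,
 \qquad
 \dav(P)=\frac1{n^2}\sum_{p,q\in P}d_P(p,q).
\]
For $m=1$ these are the quantities used in~\cite{PS}. Adding or deleting
a point changes one entry of each list, so
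\begin{equation}\label{eq:edit}
 |d_P(p,q)-d_Q(p,q)|\le|P\sd Q|\qquad(p,q\in P\cap Q).
\end{equation}
In particular, if $|P\sd Q|=o(n)$, then $\dav(Q)=\dav(P)+o(n)$.
The \emph{distance energy} $E(P)$ is the number of quadruples
$(p,x,q,y)\in P^4$ with $|p-x|=|q-y|>0$. A \emph{conic} is the zero set of
a nonzero real polynomial of degree at most two. We use $f\ll g$ and
$f=O(g)$ interchangeably.

We identify a circle with $\T=\R/2\pi\Z$ through the angle at its center.
A set is \emph{dihedral} if it lies on a circle and is the union of one or
two cosets of a finite subgroup $G\subset\T$. The rotations in $G$,
together with a reflection exchanging the two cosets, act transitively on
such a set $W$. Hence $\dav(W)=0$. Our main theorem is a robust converse.

\begin{theorem}\label{th:main}
For every integer $m\ge1$ there is a constant $C_m$ with the following
property. For every nonempty finite set $P\subset\R^2$ of multiplicity at
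most $m$, there is a dihedral set $W$ such that
\[
 |P\sd W|\le C_m\,\dav(P).
\]
\end{theorem}

\begin{corollary}\label{cor:EP}
There are absolute constants $c>0$ and $n_0$ with the following property.
If $P\subset\R^2$ has $n\ge n_0$ points and multiplicity at most two, then
either
\[
 D(P)\ge(1+c)\frac n2,
\]
or $P$ is contained in the vertex set of a regular $N$-gon with
$\lfloor N/2\rfloor=D(P)$. In particular, the inequality holds whenever
$P$ does not lie on a circle, and so it holds in general position.
\end{corollary}

\begin{corollary}\label{cor:other}
For every positive integer $m\ne2$ there is $c_m>0$ such that, for large
$n$, every $n$-point set of multiplicity at most $m$ satisfies
$D(P)\ge(1+c_m)n/m$. In particular, for large $n$, any $n$ points with no
four on a circle determine at least $(1+c_3)n/3$ distances, however many
of them are collinear.
\end{corollary}

Every subset of a regular $N$-gon has multiplicity at most two and
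determines at most $\lfloor N/2\rfloor$ distances. Thus,
Corollary~\ref{cor:EP} describes the exceptions exactly. The case $m=1$
of Corollary~\ref{cor:other} is the result of Pham and Shen. We do not
compute the constants, and our bounds concern the total number of
distances, not the number at a single point.

The case $\dav(P)=0$ of Theorem~\ref{th:main} is contained in the
classification of uniformly distributed measures by Kirchheim and
Preiss~\cite{KP}. Pham, Tran, and Shen~\cite{PTS} proved a metric
stability theorem, in which each point is moved a short distance to a
vertex of a regular polygon. In Theorem~\ref{th:main} the retained points
are not moved at all.

As in~\cite{PS}, we first use~\cite{PTS} to place the set in a thin
annulus. We then apply the central idea of~\cite{PS}: pairs of equal
segments in the annulus carry nearly equal angular labels, and the
Guth--Katz bound improves when it is applied to each short range of labels
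separately. Pham and Shen control circles and isometries with many matches
by combining the absence of isosceles triples with Roth's theorem. This is
not possible for $m\ge2$, where circles do carry extremal sets. We show
instead that cubic energy on all large subsets forces many concyclic
points, that only one circle can occur, and that the points on it form
nearly a dihedral set. These steps rest on
Propositions~\ref{prop:annulus}, \ref{prop:two}, and~\ref{prop:circle},
respectively. None of them uses Roth's theorem.

\paragraph{Organization.}
In Section~\ref{sec:main} we state the three propositions and derive the
theorem and its corollaries. Section~\ref{sec:proofs} proves the
propositions. Section~\ref{sec:examples} shows that the order of the bound
in Theorem~\ref{th:main} is optimal and that $C_m$ must depend on $m$.
Section~\ref{sec:question} asks for the best constant in
Corollary~\ref{cor:EP}.

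\section{Proof of Theorem~\ref{th:main} from three propositions}
\label{sec:main}

Call a sequence of finite sets $X_j\subset\R^2$ with $|X_j|\to\infty$
\emph{thin} if there are a constant $K$ and positive numbers $h_j\to0$
such that $\bigl||x|-1\bigr|\le h_j$ for all $x\in X_j$, and
\[
 |\{x\in X_j:\arg x\in I\}|\le K|I|\,|X_j|
\]
for every interval $I\subset\T$ of length $|I|\ge h_j$. Subsets of a fixed
positive proportion again form a thin sequence. The first ingredient
extends the annulus estimate of~\cite{PS} to bounded multiplicity.

\begin{proposition}\label{prop:annulus}
Fix $m$, and let $X_j$ be a thin sequence of sets of multiplicity at most
$m$. Suppose that one of the following holds.
\begin{enumerate}
\item[\textup{(A)}] The largest number of points of $X_j$ on a conic is
$o(|X_j|)$.
\item[\textup{(B)}] Each $X_j$ lies on an ellipse that is not a circle.
\end{enumerate}
Then $E(X_j)=o(|X_j|^3)$.
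\end{proposition}

The second ingredient compares the distances from two points to two
circles. A set $T\subset\T$ is \emph{$(K,n)$-additive} if $|T|\le Kn$ and
there is $U\subset\T$ with $|U|\le Kn$ such that, for every $y\in T$, at
least $n/K$ elements $b\in T$ satisfy $y-b\in U$.

\begin{proposition}\label{prop:two}
Let $T,T'$ be $(K,n)$-additive subsets of circles of radii $r,r'$. Let
$q,q'$ be points at distances $\rho,\rho'>0$ from the respective centers.
If $\{\rho,r\}\ne\{\rho',r'\}$, then
\[
 |\{(y,y')\in T\times T':|q-y|=|q'-y'|\}|=O_K(n^{2/3}).
\]
\end{proposition}

The third ingredient treats the exact case and sets on a single circle.

\begin{proposition}\label{prop:circle}
\textup{(i)} A nonempty finite set $P\subset\R^2$ with $\dav(P)=0$ is
dihedral.

\textup{(ii)} Suppose that each $T_j$ lies on a circle, $|T_j|\to\infty$,
and $\dav(T_j)=o(|T_j|)$. Then there are dihedral sets $W_j$ with
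$|T_j\sd W_j|=o(|T_j|)$.
\end{proposition}

We also use the following result of Pham, Tran, and
Shen~\cite[Corollary~1.3]{PTS}.

\begin{theorem}\label{th:PTS}
Let $S\subset\R^2$ be a finite set of diameter two with $|S|\ge3$. Suppose
that the numbers of points of $S$ in any two closed disks of equal radius
centered in $S$ differ by at most $k$. Then there is a bijection from $S$
to the vertices of a regular $|S|$-gon of circumradius one that moves each
point by $O((k+1)/|S|)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that the theorem fails for some $m$. Then there are sets $P_j$ of
multiplicity at most $m$ such that
\begin{equation}\label{eq:contrary}
 |P_j\sd W|>j\,\dav(P_j)\qquad\text{for every dihedral set }W.
\end{equation}
Write $P=P_j$ and $n=|P|$. All limits are taken as $j\to\infty$, and $j$
is assumed to be large. Taking a single point for $W$ gives
$\dav(P)<n/j$. Proposition~\ref{prop:circle}(i) gives $\dav(P)>0$, and
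therefore $\dav(P)\ge n^{-2}$. Thus $n\to\infty$ and $\dav(P)=o(n)$.

\emph{Reduction to an annulus.}
Choose $p_0\in P$ with $\sum_pd_P(p_0,p)\le n\dav(P)$, and put
\[
 k=\sqrt{n(\dav(P)+1)}=o(n),\qquad S=\{p\in P:d_P(p_0,p)\le k\}.
\]
Markov's inequality gives $|P\setminus S|\le k$. For $p,q\in S$ we have
$d_P(p,q)\le2k$, so $d_S(p,q)\le3k$ by~\eqref{eq:edit}. The disk counts of
$S$ at $p$ and $q$ differ by at most $d_S(p,q)$. By Theorem~\ref{th:PTS},
after a similarity the sets $S$ form a thin sequence.

Let $\Delta$ be the set of positive distances from $p_0$ to $P$, so that
$|\Delta|<n$. By the definition of $S$,
\begin{equation}\label{eq:popular}
 |\{x\in P\setminus\{p\}:|p-x|\notin\Delta\}|\le k\qquad(p\in S).
\end{equation}
For each fixed $\delta>0$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:energy}
 E(X)\ge\frac{|X|^2(|X|-1-k)^2}{n}\ge\frac{\delta^4n^3}2
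 \qquad(X\subset S,\ |X|\ge\delta n).
\end{equation}

\emph{Finding circles.}
We claim that for every $\delta>0$ there is $\sigma(\delta)>0$ such that,
for large $j$, every $X\subset S$ with $|X|\ge\delta n$ has at least
$\sigma(\delta)n$ points on a circle. Otherwise, along a subsequence there
are such sets $X$ with only $o(n)$ points on any circle.
By~\eqref{eq:energy} and Proposition~\ref{prop:annulus}(A), along a further
subsequence there are subsets $X'\subset X$ of size $\gg n$ lying on conics.

By thinness, $X'$ contains five points whose angles are separated by a
positive constant. Normalize the coefficient vector of each conic to have
length one, and pass to a subsequence on which these vectors and the five
points converge. The limiting polynomial vanishes at five points of the
unit circle, so it is a nonzero multiple of $|x|^2-1$. Hence the conics
are eventually ellipses. They are not circles, by the choice of $X$.
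Proposition~\ref{prop:annulus}(B) now contradicts~\eqref{eq:energy} for
$X'$. This proves the claim.

\emph{Only one circle occurs.}
Put $\sigma=\sigma(1/2)$, and choose $T_1\subset S$ on a circle $\Gamma_1$
with $|T_1|\ge\sigma n$. Apply the claim repeatedly with $\delta=\sigma/4$
to the remaining points. We obtain disjoint sets $T_1,\ldots,T_L\subset S$
on circles $\Gamma_1,\ldots,\Gamma_L$ such that
\[
 L=O(1),\qquad |T_i|\gg n,\qquad
 |S\setminus(T_1\cup\dots\cup T_L)|<\sigma n/4.
\]
Let $r_i$ be the radius of $\Gamma_i$, and let $\rho_i(q)$ be the distance
from $q$ to its center. Bounded multiplicity gives $\rho_i(q)>0$ for all
$q\in P$. At most $2n$ angles subtend a chord of $\Gamma_i$ with length in
$\Delta$. By~\eqref{eq:popular}, every $T_i$ is therefore $(K,n)$-additive,
with $K$ independent of $j$.

Let $q,q'\in S$. There are at least $\sigma n/2-1$ distinct positive
distances from $q$ to $T_1$. At most $2k$ of them do not occur at $q'$. At
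most $\sigma n/4+k$ of them occur between $q'$ and points of $P$ outside
all the $T_i$. Hence $\gg n$ of them occur between $q'$ and a single $T_i$.
By Proposition~\ref{prop:two},
\begin{equation}\label{eq:radii}
 \{\rho_1(q),r_1\}=\{\rho_i(q'),r_i\}\qquad\text{for some }i=i(q,q').
\end{equation}
Fixing $q'$ shows that $\rho_1$ takes at most $2L$ values on $S$. A circle
that is not concentric with $\Gamma_1$ then contains at most $4L$ points of
$S$. Thus, all the $\Gamma_i$ are concentric. Next take $q\in T_1$
in~\eqref{eq:radii}. This gives $\rho_1(q')=\rho_i(q')=r_1$ for every
$q'\in S$, so $S\subset\Gamma_1$. Proposition~\ref{prop:circle}(ii) now
provides a dihedral set $W$, with subgroup $G$, such that $|P\sd W|=o(n)$.

\emph{The linear bound.}
Put $a=|P\setminus W|$ and $b=|W\setminus P|$. The set $W$ is
$(4,n)$-additive, with $U=W-W$, and its center is not in $P$.

Let $p\in P\cap W$ and $q\in P\setminus W$. For at least $(1/2-o(1))n$
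points $y\in W$, the distance $|p-y|$ is positive and is not a distance
from $q$ to $W$. If $q$ is off the circle containing $W$, this follows from
Proposition~\ref{prop:two}. If $q$ is on that circle, every $y\ne p$ in
$p+G$ has this property, because $q+G$ is disjoint from $W$. Consequently,
\[
 d_P(p,q)\ge(1/2-o(1))n-a-b\ge n/3.
\]
Summing over these pairs gives $a\le2\dav(P)$.

Now let $p,q\in P\cap W$. Their lists of distances to $W$ agree, so
\[
 d_P(p,q)\ge b-a-|\{(x,y)\in(W\setminus P)^2:|p-x|=|q-y|\}|.
\]
For fixed $p,x,y$, at most two points $q\in W$ satisfy the equation. The
last term therefore has average at most $2b^2/(n-a)\le b/2$ over
$p,q\in P\cap W$. The left side has average at most $2\dav(P)$. Hence
$b\le4\dav(P)+2a$, and so $a+b\le10\dav(P)$. This
contradicts~\eqref{eq:contrary} and proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:EP} and~\ref{cor:other}]
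Fix $m$, and consider a sequence of sets $P$ of multiplicity at most $m$
with $n\to\infty$ and $mD(P)\le(1+o(1))n$. It suffices to show that $m=2$
and that eventually $P$ lies in a regular $N$-gon with
$D(P)=\lfloor N/2\rfloor$.

Summing over the distances $t$ determined by $P$, we find
\[
 d_P(p,q)\le\sum_t\bigl(m-\mu_q(t)\bigr)=mD(P)-(n-1)=o(n).
\]
Theorem~\ref{th:main} gives a dihedral set $W$, with subgroup $G$, such
that $|P\sd W|=o(n)$. Each distance of $W$ occurs once or twice at every
point of $W$, so it survives the deletion of $o(n)$ points. Thus, $P$
determines all distances of $W$. Since $D(W)\ge(|W|-1)/2$, we get $m\le2$.
For $p\in P\cap W$, all but $o(n)$ elements $u\in G$ give two distinct
points $p\pm u$ of $P$. Hence $m=2$.

Suppose that $W$ consists of two cosets differing by $\gamma$, where
$2\gamma\notin G$. Then $W-W$ consists of three cosets, and
$D(W)\ge(3|G|-1)/2=(3/4-o(1))n$, which is too large. In all other cases
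$W$ is a regular $N$-gon, and $D(W)=\lfloor N/2\rfloor=(1/2+o(1))n$.

Finally, suppose that $q\in P\setminus W$. It is not the center of $W$.
If it is on the circle, no distance from $q$ to $W$ is a distance of $W$.
If it is off the circle, Proposition~\ref{prop:two}, applied to $q$ and a
vertex of $W$, shows that only $O(n^{2/3})$ of them are. In either case,
$q$ contributes at least $(1/2-o(1))n$ further distances, which is
impossible. Therefore $P\subset W$ and $D(P)=\lfloor N/2\rfloor$.
\end{proof}

\section{Proofs of the three propositions}\label{sec:proofs}

We need two estimates of Guth and Katz. The first
is~\cite[Proposition~2.5]{GK}, and the second is stated in this form
in~\cite[Theorem~3.4]{CPS}. A \emph{direct} isometry is one that preserves
orientation, and a \emph{regulus} is a smooth doubly ruled quadric.

\begin{theorem}\label{th:GK}
\textup{(i)} For a finite set $Z\subset\R^2$ and $k\ge2$, the number of
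direct isometries $g$ with $|Z\cap gZ|\ge k$ is $O(|Z|^3/k^2)$.

\textup{(ii)} Let $\mathcal L$ be a finite set of lines in $\R^3$, at most
$B$ of which lie in any plane or regulus. Then
$O(|\mathcal L|^{3/2}+B|\mathcal L|)$ points lie on two or more of the
lines.
\end{theorem}

\subsection{Isometries with many matches}

Let $E_+(X)$ be the number of solutions of $x-x'=y-y'$ in $X$. The next
lemma is a version for isometries of Elekes's theorem on rich lines in
grids~\cite{Elekes}. Its first step is the sampling argument of Croot and
Sisask~\cite{CS}, arranged as in~\cite{PS}.

\begin{lemma}\label{lem:rich}
For every $0<\varepsilon\le1$ there is $c>0$ such that the following holds
for large $n$. Let $X,Y\subset\R^2$ have at most $n$ points each, and
suppose that at least $\varepsilon n$ direct isometries $g$ satisfy
$|gX\cap Y|\ge\varepsilon n$. Then $E_+(X)\ge cn^3$, or some circle
contains at least $cn$ points of $X$.
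\end{lemma}

\begin{proof}
Implicit constants may depend on $\varepsilon$. For finitely supported
functions on the plane, put $\langle u,v\rangle=n^{-1}\sum_xu(x)v(x)$, with
norm $\|\cdot\|$, and let $(gv)(x)=v(g^{-1}x)$. Let $\mathcal G$ be the
finite set of isometries in the statement, and set
\[
 \eta=\varepsilon^2/2,\qquad \xi=\eta/22,\qquad \ell=\lceil4/\xi^2\rceil.
\]
Let $\mathcal D$ be the set of direct isometries $f$ with
$|X\cap fX|\ge\eta n$. Theorem~\ref{th:GK}(i) gives $|\mathcal D|\ll n$.
For $g\in\mathcal G$, put $N_g=\mathcal G\cap g\mathcal D$. The
Cauchy--Schwarz inequality on $Y$ gives
$\sum_{g,g'\in\mathcal G}|gX\cap g'X|\ge2\eta n|\mathcal G|^2$. It follows
that $\sum_g|N_g|\ge\eta|\mathcal G|^2$.

Choose two independent uniform $\ell$-tuples from $N_g$, and average
$\one_{g'X}$ over the entries $g'$ of each. The expected squared distance
between the two averages is at most $2/\ell\le\xi^2/2$. They are therefore
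within $\xi$ with probability at least $1/2$. Write the tuples as $(g_i)$
and $(gf_i)$, where $f_i\in\mathcal D$. By convexity, at least
$\frac12\eta^{2\ell}|\mathcal G|^{2\ell+1}$ choices of $g$, $(g_i)$, and
$(f_i)$ satisfy
\[
 \|gv-w\|\le\xi,\qquad\text{where}\quad
 v=\frac1\ell\sum_i\one_{f_iX},\quad w=\frac1\ell\sum_i\one_{g_iX}.
\]
There are at most $|\mathcal G|^\ell|\mathcal D|^\ell$ choices of $(g_i)$
and $(f_i)$, so one choice works for $\gg n$ elements $g$. Fix this choice
and one such element $g_0$. The isometries $g_0^{-1}g$ form a set
$\mathcal F$ with $|\mathcal F|\gg n$ and $\|fv-v\|\le2\xi$ for all
$f\in\mathcal F$.

Let $\mathcal F_k$ consist of the products of at most $k$ elements of
$\mathcal F\cup\mathcal F^{-1}$. Since
$\|v\|\ge\langle v,\one_X\rangle\ge\eta$, we have
\begin{equation}\label{eq:overlap}
 \langle fv,v\rangle=\|v\|^2-\tfrac12\|fv-v\|^2
 \ge\eta^2-\tfrac12(22\xi)^2=\eta^2/2\qquad(f\in\mathcal F_{11}).
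\end{equation}
The function $v$ takes values in $[0,1]$ and is supported on at most
$\ell n$ points. Theorem~\ref{th:GK}(i), applied to its support, gives
$|\mathcal F_{11}|\ll n$.

Write direct isometries in complex notation as $z\mapsto\lambda z+e$. Let
$\Lambda$ be the set of multipliers $\lambda$ occurring in $\mathcal F$, and
let $V$ be the set of vectors of the translations in $\mathcal F_4$. Then
$0\in V$. Comparing elements with the same multiplier shows that
$|V|\ge|\mathcal F|/|\Lambda|$. Put $Z=V+\Lambda V$, which contains $V$.
By conjugation, the translation by any element of $Z$ belongs to
$\mathcal F_{10}$. Composing these translations with one element of
$\mathcal F$ for each multiplier gives
$|Z||\Lambda|\le|\mathcal F_{11}|$. Hence $|Z|\ll|V|$.

Suppose that $|V|\ge2$. Each of the $|\Lambda||V|$ maps
$z\mapsto\lambda z+e$, with $\lambda\in\Lambda$ and $e\in V$, sends $V$
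into $Z$. Theorem~\ref{th:GK}(i) gives
$|\Lambda||V|\ll|Z|^3/|V|^2\ll|V|$. Thus $|\Lambda|\ll1$ and $|V|\gg n$.
By~\eqref{eq:overlap} and the pigeonhole principle, there are $i,i'$ with
\[
 n^3\ll\sum_e|(f_iX+e)\cap f_{i'}X|^2
 \le\sqrt{E_+(f_iX)E_+(f_{i'}X)}=E_+(X).
\]

Suppose instead that $V=\{0\}$. Commutators of elements of $\mathcal F$ are
translations in $\mathcal F_4$, so they are trivial. Since $\mathcal F$
contains no nonzero translation, it consists of rotations about a common
center $o$. Sum~\eqref{eq:overlap} over $\mathcal F$ to obtain
\[
 \sum_{x\ne o}v(x)\sum_{f\in\mathcal F}v(f^{-1}x)
 \ge|\mathcal F|(\eta^2n/2-1)\gg n^2.
\]
For $x\ne o$, the points $f^{-1}x$ are distinct and concyclic. As
$\sum_xv(x)\le n$, the sum of $v$ over some circle is $\gg n$. One of the
congruent copies $f_iX$ has $\gg n$ points on this circle. This proves the
lemma.
\end{proof}

\subsection{Lines in planes and reguli}\label{sec:lines}

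Let $J$ be the counterclockwise quarter turn. For $p,y\in\R^2$, define
\[
 \ell_{p,y}=\Bigl\{\Bigl(\frac{p+y}2+\frac\tau2J(y-p),\ \tau\Bigr):
 \tau\in\R\Bigr\}\subset\R^3.
\]
The point $(c,\tau)$ represents the rotation about $c$ through the angle
$\theta\in(0,2\pi)$ with $\cot(\theta/2)=\tau$. The line $\ell_{p,y}$
consists of the rotations that send $p$ to $y$; see~\cite{GK}. Different
pairs give different lines. A determinant computation shows that
$\ell_{p,y}$ and $\ell_{p',y'}$ are coplanar exactly when $|p-p'|=|y-y'|$.

A horizontal plane contains none of these lines. Any other plane has an
equation $a\cdot c+b\tau=e$ with $|a|=1$. In coordinates with axes $a,Ja$,
it contains $\ell_{p,y}$ exactly when $y=(2e-p_1,p_2+2b)$. Thus,
nonhorizontal planes correspond injectively to orientation-reversing
isometries $g$, and the plane of $g$ contains precisely the lines
$\ell_{p,g(p)}$.

\begin{lemma}\label{lem:regulus}
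Let $X\subset\R^2$ be finite, let $U$ be an orthogonal map, and let
$\mathcal L=\{\ell_{p,y}:p\in X,\ y\in UX\}$. If every conic contains at
most $B$ points of $X$, then every regulus contains at most $4B$ lines of
$\mathcal L$. If $X$ lies on an ellipse that is not a circle, then every
regulus contains at most eight lines of $\mathcal L$.
\end{lemma}

The first assertion, and the trace computation used for the second, appear
in~\cite{PS}.

\begin{proof}
Fix one of the two rulings, and let $\mathcal R$ be the set of pairs
$(p,y)\in X\times UX$ whose lines belong to it. These lines are pairwise
skew. Up to a fixed linear change of coordinates, the Pl\"ucker vector of
$\ell_{p,y}$ is
\[
 (1,p,y,|p|^2-|y|^2)\in\R^6.
\]
A ruling is a plane conic in Pl\"ucker space. Hence the vectors coming from
$\mathcal R$ span a space of dimension at most three.

Suppose first that the points $p$ occurring in $\mathcal R$ are collinear,
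and that the same holds for the points $y$. If some $p$ occurs with three
different points $y$, the three Pl\"ucker vectors are independent, and so
every pair in $\mathcal R$ has this first entry. Otherwise each $p$ occurs
at most twice. In both cases, $|\mathcal R|$ is at most twice the largest
number of collinear points of $X$. This suffices for both assertions.

By symmetry, we may now assume that the points $p$ are not collinear. Then
$y$ and $|p|^2-|y|^2$ agree on $\mathcal R$ with affine functions of $p$.
Write $y=Mp+e$. The matrix $M$ is not orthogonal, because the lines are
skew. Hence the points $p$ lie on a conic whose quadratic part has matrix
$\mathrm{Id}-M^TM\ne0$. This gives $|\mathcal R|\le B$.

Finally, let $X$ lie on the ellipse $\Phi(x)=(x-c)^TA(x-c)-1=0$, where $A$
is positive definite and not scalar. Suppose that $|\mathcal R|\ge5$, and
put $N=U^{-1}M$. Five points of an ellipse determine its equation up to a
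scalar. Therefore
\[
 \mathrm{Id}-N^TN=\lambda A,\qquad \Phi(Nx+U^{-1}e)=\kappa\Phi(x)
\]
identically, for some $\lambda\ne0$ and $\kappa\ge0$. If $\kappa=0$, then
$N=0$ and $A$ is scalar, which is excluded. If $\kappa>0$, then $N$ is
invertible, and comparing minimum values gives $\kappa=1$. Thus $N^TAN=A$,
so $NA^{-1}N^T=A^{-1}$ and
\[
 2\lambda=\operatorname{tr}\bigl((\mathrm{Id}-N^TN)A^{-1}\bigr)=0.
\]
This contradiction gives $|\mathcal R|\le4$ and proves the lemma.
\end{proof}

\subsection{Distance energy in thin annuli}

We follow the localization argument of~\cite{PS}, with
Lemmas~\ref{lem:rich} and~\ref{lem:regulus} supplying the bounds for planes
and reguli.

\begin{proof}[Proof of Proposition~\ref{prop:annulus}]
Write $X=X_j$, $n=|X|$, $h=h_j$, and $\omega=h^{1/4}$. Implicit constants
may depend on $m$ and on the constant in the definition of thinness. Call
$(p,x)$ the \emph{source} of a quadruple $(p,x,q,y)$ counted by $E(X)$.
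Each ordered pair is the source of at most $mn$ quadruples. Each quadruple
is realized by exactly two isometries sending $p$ to $q$ and $x$ to $y$,
one of each orientation. The product formula for a difference of cosines
gives
\begin{equation}\label{eq:cos}
 |\cos\alpha-\cos\beta|\le\varepsilon
 \quad\Longrightarrow\quad
 \beta=\pm\alpha+O(\sqrt\varepsilon)\pmod{2\pi}.
\end{equation}

\emph{Isometries that move the origin.}
A \emph{match} of an isometry $f$ is a point $z\in X$ with $f(z)\in X$. Let
$\kappa(f)$ be the number of matches, and call $f$ \emph{far} if
$|f(0)|>\omega$. For a far isometry put $e=f^{-1}(0)$, so that $|e|>\omega$.
Each match satisfies $|z-e|^2-|z|^2=O(h)$, and hence
\[
 \cos(\arg z-\arg e)=|e|/2+O(h/\omega).
\]
By~\eqref{eq:cos}, the angles of the matches lie in two intervals of length
$O(\omega)$. This has two consequences.

First, a far translation has $O(\omega n)$ matches, and all translations
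together have $n^2$ matches. The translations that are not far have
$O(\omega n^2)$ matches in total, by thinness. Summing $\kappa(f)^2$ over
translations gives
\begin{equation}\label{eq:additive}
 E_+(X)=O(\omega n^3).
\end{equation}
Second, among any three matches of a far isometry, two have angular
distance $O(\omega)$. If $\kappa(f)\ge3$, at least a third of the ordered
pairs of distinct matches are therefore this close. There are
$O(\omega n^2)$ such pairs in $X$, and each is matched by at most $2mn$
isometries. Thus
\begin{equation}\label{eq:far}
 \sum_{f\text{ far},\ \kappa(f)\ge3}\kappa(f)(\kappa(f)-1)=O(\omega n^3).
\end{equation}

\emph{Selecting an isometry.}
Given a quadruple, put $\alpha=\arg x-\arg p$ and $\beta=\arg y-\arg q$.
The equality of distances gives $\cos\alpha-\cos\beta=O(h)$.
By~\eqref{eq:cos}, we can choose a sign $s$ with $\beta=s\alpha+O(\sqrt h)$.
Equivalently,
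\begin{equation}\label{eq:label}
 \arg q-s\arg p=\arg y-s\arg x+O(\sqrt h)\pmod{2\pi}.
\end{equation}
Select the realizing isometry $f$ whose linear part has determinant $-s$.
If $f$ is not far, then also $\beta=-s\alpha+O(\omega)$, so $\alpha$ is
within $O(\omega)$ of $0$ or $\pi$. Only $O(\omega n^2)$ sources have this
property. Together with~\eqref{eq:far}, this shows that $\kappa(f)=2$ for
all but $O(\omega n^3)$ quadruples. It remains to count the quadruples with
$\kappa(f)=2$ and a fixed sign $s$.

\emph{Counting by angular localization.}
Choose an orthogonal map $U$ of determinant $-s$ such that $Uf$ is not a
translation for any of the finitely many selected isometries $f$. Let
$\mathcal L=\{\ell_{p,Uq}:p,q\in X\}$. A remaining quadruple gives two lines
$\ell_{p,Uq}$ and $\ell_{x,Uy}$ through the point representing $Uf$. Since
$\kappa(f)=2$, each point arises from at most two quadruples.

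Fix $\sigma>0$. Under either (A) or (B), every circle contains $o(n)$ points
of $X$. By~\eqref{eq:additive} and Lemma~\ref{lem:rich}, applied with a
mirror image of $UX$ as $Y$, only $o(n)$ orientation-reversing isometries
$g$ satisfy $|gX\cap UX|\ge\sigma n$. Thus, only $o(n)$ planes contain
$\sigma n$ or more lines of $\mathcal L$, and each contains at most $n$.
Delete the $o(n^2)$ lines in these planes. A line is used by at most $2mn$
quadruples, so we lose $o(n^3)$ quadruples. By Lemma~\ref{lem:regulus},
for large $j$ every plane or regulus now contains at most $\sigma n$ lines.

Give $\ell_{p,Uq}$ the label $\arg q-s\arg p$. Cover $\T$ by intervals $I$
of length comparable to $\omega$, with bounded overlap, so that any two
angles at distance at most $\omega$ lie in a common interval. Let
$\mathcal L_I$ consist of the remaining lines with label in $I$. Thinness
gives
\[
 |\mathcal L_I|=O(\omega n^2),\qquad \sum_I|\mathcal L_I|=O(n^2).
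\]
By~\eqref{eq:label}, the two lines of a remaining quadruple belong to a
common $\mathcal L_I$. Theorem~\ref{th:GK}(ii) bounds the number of these
quadruples by a constant times
\[
 \sum_I\bigl(|\mathcal L_I|^{3/2}+\sigma n|\mathcal L_I|\bigr)
 \ll(\sqrt\omega+\sigma)n^3.
\]
Hence $\limsup_jE(X)/n^3=O(\sigma)$. Since $\sigma$ is arbitrary, the
proposition follows.
\end{proof}

\subsection{Common distances to two circles}

We use the Szemer\'edi--Trotter theorem in the following
form~\cite{Szekely}. If any two members of a family of at most $M$ simple
plane arcs meet at most once, then the family has $O(M^{4/3})$ incidences
with any set of at most $M$ points. Its application to translates of a
convex curve follows Elekes, Nathanson, and Ruzsa~\cite{ENR}.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Measure angles on the two circles from the directions of $q$ and $q'$. By
the law of cosines, we must count the pairs $(\alpha,\beta)\in T\times T'$
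on the curve $\mathcal C$ given by
\[
 \cos\alpha=\lambda\cos\beta+\kappa,\qquad
 \lambda=\frac{\rho'r'}{\rho r},\qquad
 \kappa=\frac{\rho^2+r^2-\rho'^2-r'^2}{2\rho r}.
\]
Here $\lambda>0$, and the hypothesis says that $(\lambda,\kappa)\ne(1,0)$.
Where $\sin\alpha\ne0$, regard $\alpha$ as a function of $\beta$.
Differentiating twice gives
\[
 \alpha''\sin^3\alpha
 =-\lambda\bigl(\lambda\kappa\cos^2\beta
   +(\lambda^2+\kappa^2-1)\cos\beta+\lambda\kappa\bigr).
\]
The right side is a nonzero polynomial in $\cos\beta$ of degree at most two.
Hence the part of $\mathcal C$ in $[0,4\pi]^2$ is a union of $O(1)$ points
and $O(1)$ graphs of strictly convex or strictly concave functions. Two
distinct translates of one such graph meet at most once.

Let $U,U'$ be the sets in the definition of additivity, and represent all
angles in $[0,2\pi)$. The incidence bound shows that $O_K(n^{8/3})$ pairs
$z\in T\times T'$, $u\in U\times U'$ satisfy $z+u\in\mathcal C$. On the
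other hand, each element of $T\times T'$ has at least $n^2/K^2$
representations as $z+u$ modulo $2\pi$. Dividing proves the proposition.
\end{proof}

\subsection{Sets on one circle}

For a finite set $T\subset\T$ and $a\in T$, put
\[
 F_a(u)=\one_T(a+u)+\one_T(a-u)\qquad(u\in\T).
\]
The angles $\pm u$ subtend the same chord, and the antipode of $a$ is
counted twice in $F_a(\pi)$. Therefore
\begin{equation}\label{eq:F}
 \sum_u|F_a(u)-F_b(u)|=4d_T(a,b)\qquad(a,b\in T).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Part (i) is known~\cite{KP}, and we include a short proof. We may assume
that $|P|\ge3$. The sum $\sum_x|p-x|^2$ is independent of $p\in P$, so $P$
lies on a circle about its centroid. By~\eqref{eq:F}, the function $F_a$
is independent of $a\in P$.

Let $g$ be the shortest gap between consecutive points. Then $F_a(g)$ is
the number of gaps of length $g$ adjacent to $a$. If it is two, $P$ is a
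regular polygon. If it is one, gaps of length $g$ alternate with longer
gaps. Let $g'$ be the shortest of the longer gaps. Then $F_a(g')\ge1$ for
every $a$. An arc of length $g'$ between points of $P$ must be a single
longer gap, since any two consecutive gaps have total length at least
$g+g'$. Hence all the longer gaps equal $g'$, and $P$ is the union of two
cosets of the group generated by $g+g'$.

For part (ii), write $T=T_j$, $n=|T|$, and $r(u)=|T\cap(T+u)|$. The mean of
$F_a(u)$ over $a\in T$ is $2r(u)/n$. By~\eqref{eq:F} and the hypothesis,
\begin{equation}\label{eq:mean}
 \sum_{a\in T}\sum_u\Bigl|F_a(u)-\frac{2r(u)}n\Bigr|=o(n^2).
\end{equation}
Put $H=\{u:r(u)\ge3n/4\}$. Since $F_a(u)$ is an integer,
\eqref{eq:mean} implies
\begin{equation}\label{eq:ends}
 \sum_{u:\,r(u)<n/4}r(u)=o(n^2),\qquad
 \sum_{u\in H}\bigl(n-r(u)\bigr)=o(n^2).
\end{equation}

We first show that $H$ is large. For any $a,b,c\in T$, the sum
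\[
 F_a(b-c)+F_b(c-a)+F_c(a-b)
\]
is even, because it tests each of $a+b-c$, $b+c-a$, and $c+a-b$ twice for
membership in $T$. At least one summand is therefore even. By symmetry,
\[
 \sum_ur(u)\,|\{a\in T:F_a(u)\text{ is even}\}|\ge n^3/3.
\]
The terms with $r(u)<n/4$ contribute $o(n^3)$ by~\eqref{eq:ends}. If
$n/4\le r(u)<3n/4$, each even value of $F_a(u)$ adds at least $1/2$
to~\eqref{eq:mean}, so these terms also contribute $o(n^3)$. Consequently,
$|H|\ge(1/3-o(1))n$.

Let $H_0=\{u:r(u)\ge7n/8\}$ and $G=H_0-H_0$. By~\eqref{eq:ends},
$|H\setminus H_0|=o(n)$. The function $n-r(u)$ is even and subadditive, so
$G\subset H$. For large $j$, we thus have $n/4\le|G|<\frac32|H_0|$.
Freiman's standard argument now shows that $G$ is a subgroup. Indeed, if
$u=a-b$ with $a,b\in H_0$, then
\[
 |H_0\cap(H_0+u)|=|(H_0-a)\cap(H_0-b)|\ge2|H_0|-|G|>|H_0|/2.
\]
For $u,u'\in G$, the sets $H_0+u$ and $H_0+u'$ therefore meet, and so
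$u-u'\in G$.

Let $W$ be the union of the cosets $C$ of $G$ with $|T\cap C|>|G|/2$.
Summing over all cosets and using~\eqref{eq:ends}, we obtain
\[
 \frac{|G|}2\,|T\sd W|\le\sum_C|T\cap C|\,|C\setminus T|
 =\sum_{u\in G}\bigl(n-r(u)\bigr)=o(n^2).
\]
Hence $|T\sd W|=o(n)$, and $\dav(W)=o(n)$ by~\eqref{eq:edit}. When computed
for $W$, the value $F_a(u)$ depends only on the cosets of $a$ and $u$. A
single inequality $F_a(u)\ne F_b(u)$ would thus give
$4|W|^2\dav(W)\ge|G|^3\ge n^3/64$, by~\eqref{eq:F}. It follows that
$\dav(W)=0$ for large $j$. By part (i), $W$ is dihedral. This proves the
proposition.
\end{proof}

\section{Sharpness of Theorem~\ref{th:main}}\label{sec:examples}

Let $W$ be any dihedral set. By~\eqref{eq:edit}, we have
$d_P(p,q)\le|P\sd W|$ for $p,q\in P\cap W$. There are at most
$2n|P\setminus W|$ other ordered pairs, and each has $d_P(p,q)\le n$. Hence
\[
 \dav(P)\le3|P\sd W|.
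\]
Thus, Theorem~\ref{th:main} determines $\min_W|P\sd W|$ up to a factor
depending only on $m$. The next example shows that this dependence cannot
be removed.

\begin{lemma}
For every $\varepsilon>0$ there are arbitrarily large sets $P\subset\Z^2$
such that $\dav(P)\le\varepsilon|P|$, while $|P\sd W|\ge|P|/2$ for every
dihedral set $W$.
\end{lemma}

\begin{proof}
Let $A=\{x:1-h\le|x|\le1\}$, with area $|A|$. For $p\in A$, let
$\lambda_p(t)$ be the proportion of the circle of radius $t$ about $p$ that
lies in $A$. The distance from $p$ to a uniform point of $A$ has density
$\varphi_p(t)=2\pi t\lambda_p(t)/|A|$. As $h\to0$, for any choice of
$p\in A$, this density converges on $(0,2)$ to the probability density
$2/(\pi\sqrt{4-t^2})$. By Scheff\'e's lemma, we can fix $h$ so that
$\|\varphi_p-\varphi_q\|_1\le\varepsilon$ for all $p,q\in A$.

Let $P=\Z^2\cap RA$, where $R\to\infty$, so that $|P|\sim|A|R^2$. A circle
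contains $O(R)$ points of $P$, which gives the assertion about $W$. Let
$r_2(k)$ be the number of $z\in\Z^2$ with $|z|^2=k$, and put
\[
 e(k)=\sup_I\Bigl|\,|\{z\in\Z^2:|z|^2=k,\ \arg z\in I\}|
        -\frac{|I|}{2\pi}r_2(k)\Bigr|,
\]
where $I$ ranges over intervals of $\T$. The equidistribution of lattice
points on circles~\cite{KK,EH} gives $\sum_{k\le x}e(k)=o(x)$. Every circle
meets $RA$ in at most two arcs, so
\[
 \mu_p(\sqrt k)=r_2(k)\lambda_{p/R}(\sqrt k/R)+O(e(k)).
\]
Uniformly for $p,q\in P$, summation over $k\le4R^2$ gives
\[
 \begin{aligned}
 2d_P(p,q)
 &=\sum_{z\in\Z^2\setminus\{0\}}
   \bigl|\lambda_{p/R}(|z|/R)-\lambda_{q/R}(|z|/R)\bigr|+o(R^2)\\
 &=|A|R^2\,\|\varphi_{p/R}-\varphi_{q/R}\|_1+o(R^2),
 \end{aligned}
\]
where the second step evaluates a Riemann sum. This proves the lemma.
\end{proof}

\section{An open question on the best constant}\label{sec:question}

Take two regular $N$-gons on the same circle, one rotated from the other by
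an irrational multiple of $\pi$. Their union has $n=2N$ points and
multiplicity two, and it is not contained in any regular polygon. It
determines $N+\lfloor N/2\rfloor\le3n/4$ distances. Hence the constant in
Corollary~\ref{cor:EP} satisfies $c\le1/2$.

\textbf{Question.} Does Corollary~\ref{cor:EP} hold for every $c<1/2$,
with $n_0$ depending on $c$?

Our proof applies only when the set is confined to a very thin annulus, so
it does not reach this range.

\end{document}
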